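\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\AR}{\mathrm A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Time-periodic viscous flow around a rigid body at large Reynolds and Taylor numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Navier--Stokes equations are studied outside a rigid body with time-periodic translational and angular velocities. Eiter and Kyed found time-periodic solutions in homogeneous $L^q$ Sobolev spaces for slow motions with parallel axes and one revolution per period. Two existence theorems are proved in which the motion need not be slow. The first concerns arbitrary periodic motions. Solutions with the same spatial integrability, and with the time integrability of Leray's theory, exist for forces of any size if and only if the body has a non-zero drift. The second provides regular solutions. For every period and every viscosity outside a discrete set, they exist for all small periodic perturbations of a screw motion of arbitrary speed, provided the drift stays away from zero.
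\end{abstract}

\noindent\textbf{MSC2020:} 35Q30, 35B10, 76D05, 76D07, 76U05.\\
\textbf{Keywords:} Navier--Stokes, time-periodic solutions, rotating obstacles, large data.

\section{Introduction}

A rigid body $\mathcal B$ moves through a viscous incompressible liquid that fills the rest of $\R^3$. In a frame attached to $\mathcal B$, its velocity is
\[
V(t,x)=\xi(t)+\eta(t)\wedge x,
\]
where $\xi$ and $\eta$ are given functions of period $T>0$. Put $\T=\R/T\mathbb Z$, $\Omega=\R^3\setminus\overline{\mathcal B}$ and
\[
\Dt u=\partial_tu+\eta\wedge u-V\cdot\nabla u .
\]
A time-periodic flow with viscosity $\nu>0$ and body force $f$ is then a solution to
\begin{equation}\label{NS}
\left\{\begin{aligned}
\Dt u-\nu\Delta u+u\cdot\nabla u+\nabla p&=f&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=V&&\text{on }\T\times\partial\Omega,\\
u(t,x)&\to0&&\text{as }|x|\to\infty .
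\end{aligned}\right.
\end{equation}
The placement of the body in the inertial frame is $\Phi_tx=Q(t)x+x_C(t)$, where
\[
\dot Qx=Q(\eta\wedge x),\qquad \dot x_C=Q\xi,\qquad \Phi_0=\mathrm{id}.
\]
We call $\lambda=\lim_{t\to\infty}|x_C(t)|/t$ the \emph{drift} of the motion. It is positive exactly when the path of the body is unbounded. If $\xi=\alpha(t)e_1$ and $\eta$ is parallel to $e_1$, it is the modulus of the mean value of $\alpha$.

\textsc{Eiter} and \textsc{Kyed} \cite[Theorem 2.3]{EK} considered $\xi=\alpha(t)e_1$ and $\eta=\omega e_1$ with $\omega=2\pi/T$. For $q\in[\frac65,\frac43]$ they constructed solutions with $\nabla^2u,\nabla p\in L^q$ and $u\in L^{2q/(2-q)}$ in space, and with absolutely convergent Fourier series in time. Their theorem contains two different smallness conditions. The oscillation of $\alpha$ and the force have to be small. In addition, the motion itself has to be slow: in units with $\nu=1$, the Reynolds number $\lambda$ and the Taylor number $\omega$ must satisfy
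\begin{equation}\label{slow}
0<\lambda<\lambda_0,\qquad \lambda^2/\theta<\omega<c\,\lambda^\rho
\end{equation}
with a small $\lambda_0$. This paper removes \eqref{slow}. In the function class of \cite{EK}, we obtain existence on every ray of the quadrant $\lambda,\omega>0$, except at most at a sequence of points tending to infinity. With less integrability in time, we obtain existence without any smallness condition and without exceptions. We also treat arbitrary periods and time-dependent, non-parallel axes.

The study of \eqref{NS} for general $V$ began with \textsc{Galdi} and \textsc{Silvestre} \cite{GS}. They found weak solutions for large data and strong solutions for small data in an $L^2$ framework, which says little about the behavior at infinity. For small data, \textsc{Geissert}, \textsc{Hieber} and \textsc{Nguyen} \cite{GHN} obtained solutions in weak $L^3$ when $V$ is constant, and \textsc{Galdi} \cite{G22} obtained regular solutions with pointwise decay for several types of motion. \textsc{Hishida} \cite{H} treated all small periodic motions in weak $L^3$. The stability of such flows in weighted spaces is the subject of recent work by \textsc{Asami} \cite{As}. \textsc{Eiter} \cite{E22} extended the theory of \cite{EK} to rational $\omega T/2\pi$, again for slow motions. For a translating body he showed in \cite{E23} that weak solutions of any size are regular if they have additional integrability. For steady flow with non-zero drift, the decay of large solutions is known from \textsc{Babenko}'s theorem (see \cite[Chapter X]{G}) and its extension to rotating bodies by \textsc{Galdi} and \textsc{Kyed} \cite{GK11}.

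Our proofs rest on two arguments. The first is an estimate for the linear problem, obtained by testing with solutions of a heat equation whose viscosity is a free parameter. It bounds the $L^4$ norm of a solution to \eqref{NS} by a power less than two of its Dirichlet norm. This replaces the anisotropic $L^4$ inequality by which \textsc{Galdi} \cite{G07} showed that steady flow past a translating body is governed by a proper Fredholm map. The second argument deals with resonance. At large Reynolds numbers, the linearization at a steady flow may have non-trivial $T$-periodic solutions. We show that, outside a discrete set of viscosities, the number of steady flows for which this does not happen is odd. The underlying idea comes from the analytic continuation theory of \textsc{Dancer} \cite{D}; see also \cite{BT}. Analyticity in the viscosity was used for steady flow in bounded domains by \textsc{Foias} and \textsc{Temam} \cite{FT}.

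\section{Main results}

Throughout, $\Omega$ is an exterior domain of class $C^3$, and $\xi,\eta$ are continuous. We write $Y^{s,q}=L^s(\T;L^q(\Omega))$, with norm $\norm{\cdot}_{s,q}$. For $s\in(1,\infty)$ and $q\in(1,2)$ let
\[
q_0=\frac{2q}{2-q},\qquad q_1=\frac{4q}{4-q},
\]
and let $X^{s,q}$ and $Z^{s,q}$ be the spaces of vector fields with finite norms
\begin{align*}
\norm u_{X^{s,q}}&=\norm{\Dt u}_{s,q}+\norm{\nabla^2u}_{s,q}+\norm{\nabla u}_{s,q_1}+\norm u_{s,q_0},\\
\norm u_{Z^{s,q}}&=\norm u_{3s,3q}+\norm{\nabla u}_{3s/2,3q/2}.
\end{align*}
The solenoidal fields in $X^{s,q}$ that vanish on $\partial\Omega$ form the subspace $X_0^{s,q}$. A solution is \emph{of class $(s,q)$} if $u\in X^{s,q}$ and $\nabla p\in Y^{s,q}$. The condition at infinity is understood in the sense that $u(t)\in L^{q_0}(\Omega)$.

We begin with the linear problem
\begin{equation}\label{lin}
\Dt v-\nu\Delta v+\nabla p=g,\quad \Div v=0\quad\text{in }\T\times\Omega,\qquad v=0\quad\text{on }\T\times\partial\Omega .
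\end{equation}
The next theorem is our tool for both nonlinear results.

\begin{thm}\label{thm:lin}
Let $\lambda,\nu>0$, $s\in(1,\infty)$ and $q\in(1,2)$. For each $g\in Y^{s,q}$, problem \eqref{lin} has a solution of class $(s,q)$, and $(v,\nabla p)$ is unique in this class. The operator $S\colon g\mapsto v$ is bounded from $Y^{s,q}$ to $X_0^{s,q}$ and does not depend on $(s,q)$. If $g\in Y^{2,4/3}$, then
\begin{equation}\label{key}
\norm v_{2,4}\le C\kappa^{-1/2}\norm g_{L^1(\T;L^{6/5}+L^{4/3})}+C\kappa^{1/4}\norm{\nabla v}_{2,2}
\end{equation}
for all $\kappa\ge\max\{1,\nu\}$, where $C=C(\Omega,T,V)$.
\end{thm}

The first result on \eqref{NS} has no restriction on the size of the data.

\begin{thm}\label{thm:large}
Let $\nu,T>0$ and $\xi,\eta\in W^{1,2}(\T)$. Let $q\in(1,\frac32)$ and $\frac2s+\frac3q=4$.
\begin{enumerate}
\item[(a)] Let $\lambda>0$. If $f\in Y^{s,q}\cap Y^{2,r}$ for some $r\in[\frac65,\frac43]$, then \eqref{NS} has a solution of class $(s,q)$ with $u\in Y^{2,q_0}$ and $\nabla u\in Y^{2,2}$.
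\item[(b)] Let $\lambda=0$. Then there are arbitrarily small $f\in C(\T;L^q\cap L^\infty)$ for which \eqref{NS} has no distributional solution $u\in Y^{2,q_0}$.
\end{enumerate}
\end{thm}

In the range $q\in[\frac65,\frac43]$ of \cite{EK} one can take $r=q$, so that every $f\in L^2(\T;L^q(\Omega))$ is admissible. If $q\le\frac54$, then $s\ge q$. In that case $\Dt u$, $\nabla^2u$, $u\cdot\nabla u$ and $\nabla p$ all lie in $L^q(\T\times\Omega)$.

The second result yields regular solutions. For a Banach space $B$, let $\AR(\T;B)$ be the space of series $\sum_kh_ke^{2\pi ikt/T}$ with finite norm $\sum_k\norm{h_k}_B$.

\begin{thm}\label{thm:reg}
Let $V_0=\xi_0+\eta_0\wedge x$ be a time-independent motion with positive drift, and let $f_0\in L^{4/3}(\Omega)$ and $T>0$. There is a set $\cE\subset(0,\infty)$, either finite or a sequence tending to $0$, such that for each $\nu\notin\cE$ problem \eqref{NS} with data $(V_0,f_0)$ has a steady solution $u_0$ with the following properties. Let $m>0$, and let $q\in(1,\frac43]$ be such that $f_0\in L^q(\Omega)$.
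\begin{enumerate}
\item[(a)] Let $s<\infty$ and $\frac2s+\frac3q\le3$. There are $\varepsilon,\delta>0$ such that, whenever
\[
\norm{(\dot\xi,\dot\eta)}_{L^s(\T)}\le m,\qquad\lambda\ge\tfrac1m,\qquad
\norm{(\xi-\xi_0,\eta-\eta_0)}_{L^\infty(\T)}+\norm{f-f_0}_{s,q}\le\varepsilon,
\]
problem \eqref{NS} has exactly one solution $(u,\nabla p)$ of class $(s,q)$ with $\norm{u-u_0}_{Z^{s,q}}\le\delta$.
\item[(b)] Let $\xi_0=\alpha_0e_1$ and $\eta_0=\omega e_1$ with $\alpha_0,\omega>0$ and $\omega T/2\pi\in\mathbb Q$. There is $\varepsilon>0$ such that, whenever
\[
\norm{\dot\alpha}_{\AR(\T;\R)}\le m,\qquad
\norm{\alpha-\alpha_0}_{\AR(\T;\R)}+\norm{f-f_0}_{\AR(\T;L^q)}\le\varepsilon,
\]
problem \eqref{NS} with $\xi=\alpha e_1$ and $\eta=\omega e_1$ has a solution with
\begin{equation}\label{Aclass}
\begin{gathered}
u\in\AR(\T;L^{q_0}),\qquad\nabla u\in\AR(\T;L^{q_1}),\\
\partial_tu+\omega\big(e_1\wedge u-(e_1\wedge x)\cdot\nabla u\big),\ \partial_1u,\ \nabla^2u,\ \nabla p\in\AR(\T;L^q).
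\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The substitution $u\mapsto\nu^{-1}u(t/\nu,x)$ changes $(\nu,\alpha_0,\omega,T)$ into $(1,\alpha_0/\nu,\omega/\nu,\nu T)$. Take $f_0=0$ and $\omega T=2\pi$ in (b). Then the conclusion of \cite[Theorem 2.3]{EK} holds on each ray of Reynolds and Taylor numbers, with at most finitely many exceptions on any bounded segment.
\end{rem}

\begin{rem}
The solutions in (a) lie in $L^{3s}(\T;L^{3q})$ and so satisfy Serrin's regularity condition. For large $m$ and small $\varepsilon$, the condition $\lambda\ge1/m$ is automatic if $|\eta_0|T\notin2\pi\mathbb Z$, or if $\xi$ and $\eta$ are parallel to a fixed axis. In general it cannot be dropped. For example, $\xi=e_1$, $\eta=\varepsilon e_2$ has zero drift, and Theorem \ref{thm:large}(b) applies.
\end{rem}

\begin{rem}
We do not know whether regular solutions exist for small perturbations when $\nu\in\cE$, or for oscillations of arbitrary size. In these cases we have only Theorem \ref{thm:large}. Its relation $\frac2s+\frac3q=4$ is the one known for Leray--Hopf solutions of the initial-value problem \cite{GiSo}, and it does not imply smoothness.
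\end{rem}

\section{Preliminaries}

The letter $C$ denotes constants that may change from line to line, and $a'$ is the exponent conjugate to $a$. We write $\ip{u,w}=\int_\T\int_\Omega u\cdot w$. Spaces over other domains are denoted by $Y^{s,q}(\R^3)$ and so on. Forces, and fields that vanish on $\partial\Omega$, are extended by zero when needed. We fix $R$ with $\overline{\mathcal B}\subset B_R$ and put $\Omega_\rho=\Omega\cap B_\rho$. The Helmholtz decomposition holds in $L^a$, $1<a<\infty$, on all domains that occur \cite[Section III.1]{G}. The projection on $\Omega$ is denoted by $P$.

For a field $u$ on $\T\times\R^3$ let $u^\sharp(t,y)=Q(t)u(t,\Phi_t^{-1}y)$ be its form in the inertial frame. This transformation preserves solenoidality and the norms $\norm{\nabla^ju(t)}_a$, commutes with $\Delta$, and satisfies $(\Dt u)^\sharp=\partial_tu^\sharp$. Its use for $L^q$ estimates goes back to \cite{GK13}. With $M=\Phi_T$ we have $\Phi_{t+T}=M\circ\Phi_t$, so the periodicity of $u$ is equivalent to
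\begin{equation}\label{equiv}
u^\sharp(t+T,My)=Q(T)u^\sharp(t,y).
\end{equation}
By Chasles' theorem there are a point $y_0$ and a unit vector $e$ with
\begin{equation}\label{screw}
My=y_0+Q(T)(y-y_0)+\lambda Te,\qquad Q(T)e=e .
\end{equation}
Reversal of time turns $-\Dt$ into the operator $\Dt$ of the motion $-V(-t,x)$, which has the same drift. All linear results therefore also hold for $-\Dt$.

Let $\Sigma=B_{2R}\setminus\overline{B_R}$, and let $\chi\in C_0^\infty(B_{2R})$ equal $1$ near $\overline{B_R}$. The Bogovski\u\i{} operator $\mathfrak B$ on $\Sigma$ satisfies $\Div\mathfrak Bh=h$ if $\int_\Sigma h=0$. For $1<a<\infty$ it is bounded from $W_0^{k,a}(\Sigma)$ to $W_0^{k+1,a}(\Sigma)$, $k=0,1$, and from $W^{1,a'}(\Sigma)^*$ to $L^a(\Sigma)$; see \cite{GHHb}. We put
\[
\cC w=\chi w-\mathfrak B(\nabla\chi\cdot w),\qquad
\cG\pi=\nabla(\chi\pi)-\cC\nabla\pi,\qquad
\cL w=\eta\wedge w-V\cdot\nabla w-\nu\Delta w .
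\]
If $w$ is solenoidal with zero flux through $\partial B_R$, then $\cC w$ is solenoidal. The fields $[\cL,\cC]w$, $[\Dt,\cC]w$ and $\cG\pi$ are supported in $\overline\Sigma$, and the bounds for $\mathfrak B$ give
\begin{equation}\label{comm}
\norm{[\cL,\cC]w}_a+\norm{[\Dt,\cC]w}_a\le C\norm w_{W^{1,a}(\Sigma)},\qquad
\norm{\cG\pi}_a\le C\norm\pi_{L^a(\Sigma)} .
\end{equation}

We write $\bar v=e^\Delta v$. If $v\in L^4(\R^3)$ and $\nabla v\in L^2(\R^3)$, then the theorems of Sobolev and Plancherel yield
\begin{equation}\label{high}
\norm v_6+\norm{v-\bar v}_a\le C\norm{\nabla v}_2\qquad(2\le a\le6).
\end{equation}

Operators on different spaces are called \emph{consistent} if they agree on the intersections.

\begin{lem}\label{lem:fred}
Let $\cA_0$ and $K$ be consistent bounded operators on the spaces $Y^{s,q}(D)$, $s\in(1,\infty)$, $q\in(1,2)$, over a domain $D$. Suppose that $\cA_0$ has consistent inverses and that $K$ is compact on each space. If $\cA_0+K$ is injective on $Y^{2,4/3}(D)$, then it has consistent bounded inverses on all these spaces.
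\end{lem}

\begin{proof}
The operator is Fredholm of index zero on each space and on the intersection of any two. It is injective, hence bijective, on $Y^{s,q}\cap Y^{2,4/3}$. So its range is dense in $Y^{s,q}$, and it is bijective there. It is then injective, hence bijective, on the intersection of any two spaces.
\end{proof}

The next lemma is the continuation principle behind Theorem \ref{thm:reg}.

\begin{lem}\label{lem:parity}
Let $B_0,B$ be real Banach spaces. Let $\cF(\nu,g)\in B_0$ and the bounded operator $\cA(\nu,g)$ on $B$ depend real-analytically on $(\nu,g)\in(0,\infty)\times B_0$, with $\partial_g\cF-I$ and $\cA-I$ compact. Call a zero of $\cF$ good if $\partial_g\cF$ and $\cA$ are invertible there. Assume that
\begin{enumerate}
\item[(i)] the zeros with $\nu$ in any compact interval form a compact set;
\item[(ii)] for each large $\nu$ there is exactly one zero, and it is good.
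\end{enumerate}
Then the number $n(\nu)$ of good zeros over $\nu$ is finite and odd, except on a set $\cE$ that is finite or a sequence tending to $0$.
\end{lem}

\begin{proof}
Let $(\nu_*,g_*)$ be a zero. By Lyapunov--Schmidt reduction, the zeros near it correspond to those of an analytic map $h(\nu,x)\in\R^d$, defined near $(\nu_*,0)\in\R^{1+d}$. Here $\partial_g\cF$ is invertible if and only if $\det\partial_xh\neq0$. Near $(\nu_*,g_*)$, the operator $\cA$ is invertible if and only if a finite square matrix with analytic entries, its Schur complement, is invertible. Hence the good zeros are given by
\begin{equation}\label{good}
h(\nu,x)=0,\qquad J(\nu,x)\ne0,
\end{equation}
where $J$ is analytic and has $\det\partial_xh$ as a factor.

Extend $h$ and $J$ holomorphically. The germ of $\{h=0\}$ in $\mathbb C^{1+d}$ has finitely many irreducible components. Consider those on which $J\not\equiv0$. By the implicit function theorem they are curves on which $\nu$ is not constant. Each therefore has an injective Puiseux parametrization $\tau\mapsto(\nu_*+\tau^{k_i},x_i(\tau))$; see \cite[Chapter 1]{Ch}. For small $\tau\neq0$ these curves are disjoint, and $J\neq0$ on them. Thus, in a sufficiently small polydisc, \eqref{good} has exactly $\sum_ik_i$ complex solutions $x$ for every $\nu\ne\nu_*$ close to $\nu_*$. These solutions tend to $0$ as $\nu\to\nu_*$. For real $\nu$ the non-real ones form conjugate pairs. The number of real ones therefore has the parity of $\sum_ik_i$, on both sides of $\nu_*$.

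By (i), finitely many such neighborhoods, with distinct centers over $\nu_*$, contain all zeros with $\nu$ close to $\nu_*$. The good zeros in each of them tend to its center, so none is counted twice. Hence $n$ is finite and of constant parity on a punctured neighborhood of each $\nu_*>0$. This parity is a locally constant function of $\nu_*$, and by (ii) it is odd. So $\cE$ has no accumulation point in $(0,\infty)$, and by (ii) it is bounded.
\end{proof}

\section{Embedding theorem}

In this section and the next, $\lambda>0$. For $\kappa>0$ and a field $g$ on $\T\times\R^3$ we define $H_\kappa g$ by
\[
(H_\kappa g)^\sharp(t)=\int_0^\infty e^{\kappa\tau\Delta}g^\sharp(t-\tau)\,d\tau .
\]
We split $H_\kappa=H_\kappa'+H_\kappa''$ into the contributions of $\tau<2T$ and $\tau>2T$. Both parts inherit \eqref{equiv} and are thus periodic.

\begin{lem}\label{lem:heat}
Let $q\in(1,2)$, $j\in\{0,1\}$, $q_j\le a<\infty$ and $\kappa\ge\kappa_*>0$. Put $\beta=\frac j2+\frac32(\frac1q-\frac1a)$. Then
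\begin{align}
\norm{\nabla^jH'_\kappa g(t)}_a&\le C\int_0^{2T}(\kappa\tau)^{-\beta}\norm{g(t-\tau)}_q\,d\tau,\label{near}\\
\norm{\nabla^jH''_\kappa g}_{\infty,a}&\le C\kappa^{-(2+j)/4}\norm g_{1,q}.\label{tail}
\end{align}
The constant is independent of $\kappa$. It depends on $V$ only through positive upper and lower bounds for $\lambda$.
\end{lem}

\begin{proof}
Estimate \eqref{near} is the usual bound for the heat semigroup. We have $(H''_\kappa g)^\sharp(t)=e^{\kappa T\Delta}U(t-T)$ with $U(t)=\int_T^\infty e^{\kappa\tau\Delta}g^\sharp(t-\tau)\,d\tau$. It therefore suffices to bound $\norm{\nabla^jU(t)}_{q_j}$.

Let $\vartheta=\frac1q-\frac1{q_j}=\frac{2-j}4$, and let $\gamma_\sigma$ be the one-dimensional heat kernel. Denote by $\mu(t,z)$ the $L^q$ norm of $g^\sharp(t)$ on the plane $\{e\cdot y=z\}$. By \eqref{equiv} and \eqref{screw},
\[
\mu(t-nT,z)=\mu(t,z+n\lambda T).
\]
The derivatives of order $j$ of the heat kernel at time $\sigma$ are bounded by $C\sigma^{-j/2}$ times the kernel at time $2\sigma$. We apply Young's inequality in the planes and use $\frac j2+\vartheta=1-\vartheta$. The $L^{q_j}$ norm of $\nabla^jU(t)$ on $\{e\cdot y=z\}$ is then at most
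\[
C\int_T^\infty(\kappa\tau)^{\vartheta-1}\big(\gamma_{2\kappa\tau}*\mu(t-\tau)\big)(z)\,d\tau
\le C\kappa^{\vartheta-1}\int_0^T\big(k*\mu(t-\tau)\big)(z)\,d\tau,
\]
where
\[
k(z)=\sum_{n\ge1}n^{\vartheta-1}\phi_z(nT),\qquad\phi_z(\tau)=\gamma_{4\kappa\tau}(z+\lambda\tau).
\]
We claim that $k(z)\le C|z|^{\vartheta-1}$. If $n\lambda T\le|z|/2$, then $\phi_z(nT)\le C/|z|$, so these terms have the claimed sum. In the other terms, $n^{\vartheta-1}\le C|z|^{\vartheta-1}$. The function $\phi_z$ is unimodal, because $\tau^2(\log\phi_z)'$ is decreasing. Its integral over $(0,\infty)$ is the fundamental solution of $-4\kappa\partial_z^2-\lambda\partial_z$, which is at most $1/\lambda$. Hence
\[
\sum_{n\ge1}\phi_z(nT)\le(\lambda T)^{-1}+2\sup_{\tau\ge T}\phi_z(\tau)\le C,
\]
and the claim follows. The Hardy--Littlewood--Sobolev inequality in $z$ now gives \eqref{tail}.
\end{proof}

The proof also shows that the integral defining $u=H_\kappa g$ converges absolutely almost everywhere, and $\Dt u-\kappa\Delta u=g$. This equation has at most one solution in $Y^{1,q_0}(\R^3)$. Indeed, if $g=0$, then $u^\sharp(t)=e^{\kappa nT\Delta}u^\sharp(t-nT)$, so that $\norm{u(t)}_\infty\le Cn^{-3/(2q_0)}\norm{u(t)}_{q_0}$ for all $n$.

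\begin{thm}\label{thm:emb}
Let $q\in(1,\frac43]$, $s<\infty$ and $\frac2s+\frac3q\le3$. Then
\begin{equation}\label{emb}
\norm u_{Z^{s,q}}\le C\norm u_{X^{s,q}},\qquad
\norm{u\cdot\nabla w}_{s,q}\le\norm u_{Z^{s,q}}\norm w_{Z^{s,q}} .
\end{equation}
The constant is uniform when $\xi$, $\eta$ and $1/\lambda$ are bounded.
\end{thm}

\begin{proof}
Extend $u$ into $\mathcal B$ by an operator that is bounded in $L^q$ and $W^{2,q}$ near $\partial\Omega$. The extension lies in $X^{s,q}(\R^3)$, and by uniqueness it equals $H_1(\Dt u-\Delta u)$. Since $3q\ge q_0$ and $3q/2\ge q_1$, we can use Lemma \ref{lem:heat} with $(j,a)=(0,3q)$ and $(1,3q/2)$. The values of $\beta$ are $\frac1q$ and $\frac12+\frac1{2q}$. Because $\frac2s+\frac3q\le3$, the corresponding fractional integrals map $L^s(\T)$ to $L^{3s}(\T)$ and to $L^{3s/2}(\T)$. The second estimate is H\"older's inequality.
\end{proof}

By the Aubin--Lions lemma, $X^{s,q}$ embeds compactly into $L^s(\T;W^{1,q}(\Omega_\rho))$ for all $s\in(1,\infty)$, $q\in(1,2)$ and $\rho\ge R$.

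\section{Linear theory}

\subsection{The whole space}

\begin{lem}\label{lem:whole}
For $s\in(1,\infty)$ and $q\in(1,2)$, the operator $H_\kappa$ is bounded from $Y^{s,q}(\R^3)$ to $X^{s,q}(\R^3)$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:heat} with $a=q_j$ bounds $H_\kappa g$ and its gradient, since then $\beta=\frac34$ or $\frac78$. Let $U_n(t)=\int_0^{t+nT}e^{\kappa\tau\Delta}g^\sharp(t-\tau)\,d\tau$. By \eqref{equiv} and maximal regularity for the heat equation on the half-line,
\[
\sum_{n=0}^{N-1}\int_0^T\norm{\nabla^2U_n}_q^s\,dt=\int_0^{NT}\norm{\nabla^2U_0}_q^s\,dt\le CN\norm g_{s,q}^s .
\]
Hence the lower limit of the summands is at most $C\norm g_{s,q}^s$. Since $U_n\to(H_\kappa g)^\sharp$ in distributions, this bounds $\nabla^2H_\kappa g$. The equation then bounds $\Dt H_\kappa g$.
\end{proof}

\subsection{Uniqueness}

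For $q\in(1,2)$ define $\tilde q\in(1,2)$ by $\frac1q+\frac1{\tilde q}=\frac32$. Then $\tilde q_0=q'$ and $\tilde q_1=q_1'$. If $q=\frac43$, then $\tilde q=\frac43$, $q_0=4$ and $q_1=2$.

\begin{lem}\label{lem:green}
\begin{enumerate}
\item[(i)] If $u\in X^{s,q}$ and $w\in X_0^{s',\tilde q}$, then $\ip{\Dt u,w}=-\ip{u,\Dt w}$.
\item[(ii)] Let $w\in L^{q'}(\Omega)$ be solenoidal with $\nabla w\in L^{q_1'}$ and zero trace. If $\nabla^2u,\nabla p\in L^q$ and $\nabla u\in L^{q_1}$, then $-\int_\Omega\Delta u\cdot w=\int_\Omega\nabla u:\nabla w$ and $\int_\Omega\nabla p\cdot w=0$.
\item[(iii)] If $w$ is as in (ii) with $q=\frac43$ and $b\in L^4(\Omega)$ is solenoidal, then $\int_\Omega(b\cdot\nabla w)\cdot w=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\psi\in C_0^\infty(\R)$ equal to $1$ near $0$, and let
\[
\zeta_n(t,x)=\psi\Big(\frac{e\cdot\Phi_tx-\lambda t}{n^2}\Big)\,\psi\Big(\frac{\operatorname{dist}(\Phi_tx,y_0+\R e)}n\Big).
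\]
This function is periodic by \eqref{screw}, and its spatial support has volume $O(n^4)$. Hence $(\partial_t-V\cdot\nabla)\zeta_n$ is bounded in $Y^{\infty,2}$ and $\nabla\zeta_n$ is bounded in $Y^{\infty,4}$. Both vanish on any given bounded set when $n$ is large.

Insert $\zeta_n$ into the integrals and integrate by parts, after mollifying in time in (i). The error terms contain $u\cdot w\in Y^{1,2}$ in (i), $|\nabla u||w|\in L^{4/3}$ in (ii), and $|b||w|^2\in L^{4/3}$ in (iii). They therefore tend to zero. The identity for $p$ holds because $w\in L^{q'}_\sigma(\Omega)$.
\end{proof}

In particular, a solution of \eqref{lin} of class $(2,\frac43)$ satisfies
\begin{equation}\label{energy}
\nu\norm{\nabla v}_{2,2}^2=\ip{g,v},
\end{equation}
so it is unique. The same holds on bounded domains.

\subsection{A priori estimate}

\begin{lem}\label{lem:key}
Every solution of \eqref{lin} of class $(2,\frac43)$ satisfies \eqref{key}.
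\end{lem}

\begin{proof}
By \eqref{high} and duality, it suffices to estimate $\ip{v,e^\Delta h}$ for solenoidal $h\in Y^{2,4/3}(\R^3)$ of norm one. Let $\varphi_0\in X^{2,4/3}(\R^3)$ be the solenoidal solution of $-\Dt\varphi_0-\kappa\Delta\varphi_0=e^{\Delta/2}h$. Lemma \ref{lem:heat} gives
\[
\norm{\varphi_0}_{\infty,4}\le C\kappa^{-1/2},\qquad\norm{\nabla\varphi_0}_{2,2}\le C\kappa^{-3/4}.
\]
For the first bound, note that the factor $e^{\Delta/2}$ improves the kernel in \eqref{near} to $(1+\kappa\tau)^{-3/4}$, whose norm in $L^2(0,\infty)$ is $C\kappa^{-1/2}$.

Put $\varphi=e^{\Delta/2}\varphi_0$, so that $-\Dt\varphi-\kappa\Delta\varphi=e^\Delta h$, and put $\psi=\varphi-\cC\varphi\in X_0^{2,4/3}$. By smoothing, $\norm{\nabla^2\varphi}_{2,2}\le C\kappa^{-3/4}$, and so $\norm{\Dt\varphi}_{2,2}\le C\kappa^{1/4}$. Together with \eqref{comm} and \eqref{high}, we obtain
\begin{gather*}
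\norm\psi_{\infty,4}+\norm\psi_{\infty,6}\le C\kappa^{-1/2},\qquad
\norm{\nabla\varphi}_{2,2}+\norm{\nabla\psi}_{2,2}\le C\kappa^{-3/4},\\
\norm{\Dt\cC\varphi}_{2,2}\le C\kappa^{1/4}.
\end{gather*}
Test \eqref{lin} with $\psi$, and the equation for $\varphi$ with $v$. Lemma \ref{lem:green} yields
\[
\ip{v,e^\Delta h}=\ip{g,\psi}-\nu\ip{\nabla v,\nabla\psi}+\kappa\ip{\nabla v,\nabla\varphi}-\ip{v,\Dt\cC\varphi}.
\]
Since $\nu\le\kappa$ and $\norm v_{L^2(\Omega_{2R})}\le C\norm{\nabla v}_2$, this proves \eqref{key}.
\end{proof}

\subsection{Existence}

We glue a whole-space solution to a solution on a bounded domain, as is done for the resolvent problem in \cite{GHHa}.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $D=\Omega_{3R}$. The Stokes operator on $D$ is invertible and has maximal regularity \cite{GiSo}. By \cite{AB}, the periodic Stokes problem with a force in $Y^{s,q}(D)$ is therefore uniquely solvable in $W^{1,s}(\T;L^q(D))\cap L^s(\T;W^{2,q}(D))$. The lower-order terms of $\cL$ are a compact perturbation. By \eqref{energy} and Lemma \ref{lem:fred}, problem \eqref{lin} on $D$ thus has a unique solution $(v_2,p_2)$ in this class.

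Let $g=P_1g+\nabla\pi_1$ and $g=P_2g+\nabla\pi_2$ be the Helmholtz decompositions on $\R^3$ and on $D$. Put $v_1=H_\nu P_1g$ and $p_1=\pi_1$. All $p_i$ and $\pi_i$ are normalized to have mean zero on $\Sigma$. The pair
\begin{equation}\label{glue}
v=v_1+\cC(v_2-v_1),\qquad p=p_1+\chi(p_2-p_1)
\end{equation}
is of class $(s,q)$. It solves \eqref{lin} with right-hand side $g+K_0g+K_1g$, where
\[
K_0g=\cG(\pi_2-\pi_1),\qquad K_1g=[\cL,\cC](v_2-v_1)+\cG(p_2-\pi_2).
\]

\emph{The operator $K_1$ is compact.} For $h\in L^{q'}(D)$ of mean zero, let $\phi\in W^{2,q'}(D)$ solve $\Delta\phi=h$ with homogeneous Neumann condition. Then
\[
\int_D(p_2-\pi_2)h=\int_D\cL v_2\cdot\nabla\phi .
\]
One integration by parts gives, for almost every $t$,
\[
\norm{p_2-\pi_2}_{L^q(D)}\le C\big(\norm{v_2}_{W^{1,q}(D)}+\norm{\nabla v_2}_{L^q(\partial D)}\big).
\]
Compactness on $Y^{s,q}$ now follows from \eqref{comm} and the Aubin--Lions lemma.

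\emph{The operator $I+K_0+K_1$ is injective on $Y^{2,4/3}$.} An element $g$ of the kernel is supported in $\overline\Sigma$, and \eqref{energy} gives $v=0$ and $\nabla p=0$. Thus $v_1=0$ outside $B_{2R}$, while $v_2=0$ and $\nabla p_2=0$ in $\Omega_R$. Extend $v_2$ by zero and $p_2$ as a spatial constant into $\mathcal B$. Then both pairs $(v_i,p_i)$ solve \eqref{lin} on the ball $B_{3R}$, so they coincide there. Hence $(v_1,p_1)=(v,p)$ in $\Omega$, and $g=0$.

\emph{The operator $I+K_0$ has consistent inverses.} It acts at each time separately, and $K_0$ is compact on $L^q(\Omega)$ by \eqref{comm}. Formula \eqref{glue}, with $(P_ig,\pi_i)$ in place of $(v_i,p_i)$, is the Helmholtz decomposition of $g+K_0g$ on $\Omega$. The preceding argument now shows injectivity on each $L^q(\Omega)$, with the uniqueness of the Helmholtz decompositions on $\Omega$ and $B_{3R}$ replacing \eqref{energy}. So $I+K_0$ is bijective on each $L^q(\Omega)$ and on the intersection of any two of them.

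Lemma \ref{lem:fred} yields consistent inverses of $I+K_0+K_1$, and hence the operator $S$. To prove uniqueness, let $v$ be a solution of class $(s,q)$ with $g=0$. Given $h\in C_0^\infty(\T\times\Omega)$, solve the problem for $-\Dt$ with force $h$ in the class $(s',\tilde q)$. Lemma \ref{lem:green} then gives $\ip{v,h}=0$. Estimate \eqref{key} is Lemma \ref{lem:key}.
\end{proof}

\subsection{Dependence on the motion}

A \emph{lifting} assigns to each $(\xi,\eta)\in\R^6$, linearly, a solenoidal field $W\in C_0^\infty(\R^3)$ that equals $\xi+\eta\wedge x$ on $\partial\Omega$. One example is
\begin{equation}\label{lift}
W=\tfrac12\operatorname{rot}\big[\varphi\,(\xi\wedge x-|x|^2\eta)\big],
\end{equation}
where $\varphi\in C_0^\infty(\R^3)$ equals $1$ near $\partial\Omega$. If $\xi,\eta\in W^{1,s}(\T)$, then
\[
\cW=W-S(\partial_tW+\cL W)
\]
solves the linear problem with zero force and boundary value $V$. By uniqueness it does not depend on the lifting.

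Fix $\nu,m>0$ and $(s,q)$ as in Theorem \ref{thm:emb}. Let $\cM$ be the set of motions with $\norm{(\dot\xi,\dot\eta)}_{L^s}\le m$ and $\lambda\ge1/m$, with the metric of uniform convergence of $(\xi,\eta)$.

\begin{lem}\label{lem:cont}
The map $(V,g)\mapsto\cW+Sg$ is continuous from $\cM\times Y^{s,q}$ to $Z^{s,q}$. The norm of $S\colon Y^{s,q}\to Z^{s,q}$ is locally bounded on $\cM$. As an operator into $L^s(\T;W^{1,q}(\Omega_\rho))$, $S$ depends continuously on $V$ in norm.
\end{lem}

\begin{proof}
We first consider $H^V=H_\nu$. Let $V_n\to V$, and let $g_n\rightharpoonup g$ in $Y^{s,q}(\R^3)$. By Lemma \ref{lem:whole}, local compactness and uniqueness, both $H^{V_n}g_n$ and $H^Vg_n$ converge to $H^Vg$ in $L^s(\T;W^{1,q}(B_\rho))$. Since $Y^{s,q}(\R^3)$ is reflexive, this is convergence in operator norm.

For $g\in C_0^\infty(\T\times\R^3)$, the integrand defining $H^Vg$ is bounded in $L^{3q}$, and its gradient in $L^{3q/2}$, by $C(1+\tau)^{-\sigma}$ with some $\sigma>1$. Dominated convergence gives $H^{V_n}g\to H^Vg$ in $Z^{s,q}(\R^3)$. By density and \eqref{emb}, this holds for all $g$.

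On the bounded domain, the coefficients of $\cL$ converge uniformly. So the map $g\mapsto(v_2,p_2)$ is norm-continuous in $V$, and hence so are $K_1$ and $(I+K_0+K_1)^{-1}$. The assertions on $S$ follow from \eqref{glue}.

It remains to treat $\cW$. Let $\delta>0$. Subtracting from each of the six basis fields $W$ an approximation of $PW$ in $C_{0,\sigma}^\infty(\Omega)$, we obtain a lifting with $\norm{PW}_q\le\delta|(\xi,\eta)|$. Since $S$ annihilates gradients,
\[
\cW=(W-S\cL W)-SP\partial_tW .
\]
The first term is continuous on $\cM$. The second is locally bounded by $Cm\delta$ in $Z^{s,q}$. Thus $\cW$ is a locally uniform limit of continuous functions.
\end{proof}

\section{The nonlinear problem}

\subsection{Data of arbitrary size}

We first show that bounds of energy type lead to the full spatial integrability. The splitting at a large radius follows Galdi's proof of Babenko's theorem \cite[Chapter X]{G}.

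\begin{lem}\label{lem:boot}
Let $\lambda>0$, $q\in(1,\frac32)$ and $\frac2s+\frac3q=4$. Let $v$ vanish on $\partial\Omega$ and satisfy
\begin{equation}\label{eclass}
\nabla v\in Y^{2,2},\qquad\bar v\in Y^{\infty,4}(\R^3),\qquad v-\bar v\in Y^{\infty,2}(\R^3).
\end{equation}
Then $v\in Y^{8/3,4}$ and $v\cdot\nabla v\in Y^{8/7,4/3}$. If moreover $v=SG-S(v\cdot\nabla v)$ with $G\in Y^{s,q}$, then $v\cdot\nabla v\in Y^{s,q}$ and $v\in X_0^{s,q}\cap Y^{2,q_0}$.
\end{lem}

\begin{proof}
By \eqref{high}, $v-\bar v\in Y^{\infty,2}\cap Y^{2,6}$. Interpolation and H\"older's inequality give the first assertion, as well as
\[
v-\bar v\in Y^{2,q_0},\qquad(v-\bar v)\cdot\nabla v\in Y^{s,q}.
\]
Since $\frac1{q_0}+\frac12=\frac1q$ and $s<2$, it remains to show $\bar v\in Y^{\infty,q_0}$. For $q\ge\frac43$ this follows from $\bar v=e^\Delta\bar v+e^\Delta(v-\bar v)$.

Let $q<\frac43$. If $w\in X_0^{s,q}$ and $a\ge q_0$, then $(e^\Delta w)^\sharp\in W^{1,s}(0,T;L^a)$. Hence $e^\Delta S$ is bounded from $Y^{s,q}$ to $Y^{\infty,a}(\R^3)$, and likewise from $Y^{2,4/3}$ to $Y^{\infty,4}(\R^3)$. The operator
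\[
\Lambda h=e^\Delta S\big(1_{\{|x|>\rho\}}\,h\cdot\nabla v\big)
\]
therefore has norm at most $C\norm{1_{\{|x|>\rho\}}\nabla v}_{2,2}$ on both $Y^{\infty,4}(\R^3)$ and $Y^{\infty,q_0}(\R^3)$. Choose $\rho$ so that this is less than $1$. We have
\[
\bar v+\Lambda\bar v=e^\Delta S\big(G-(v-\bar v)\cdot\nabla v-1_{\{|x|\le\rho\}}\,\bar v\cdot\nabla v\big).
\]
The argument of $S$ lies in $Y^{s,q}$, so the right-hand side belongs to both spaces. By the Neumann series, so does $\bar v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}(a)]
For later use we track the dependence on $\nu\ge\nu_*>0$ in the first step. Take Hopf's cut-off function \cite[Section III.6]{G} as $\varphi$ in \eqref{lift}. By Hardy's inequality we can arrange that
\begin{equation}\label{hopf}
\norm{\,|W(t)|\,|v|\,}_2\le\tfrac{\nu_*}2\norm{\nabla v}_2
\end{equation}
for all $t$ and all $v$ that vanish on $\partial\Omega$. The field $u=W+v$ solves \eqref{NS} if
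\begin{equation}\label{fix}
v=S(F-v\cdot\nabla v-W\cdot\nabla v-v\cdot\nabla W),
\end{equation}
where $F=f-\Dt W+\nu\Delta W-W\cdot\nabla W$. Here $F\in Y^{s,q}$ and $\norm F_{2,r}\le C\nu$.

\emph{Step 1: approximate solutions.} Choose $F_n\in Y^{2,4/3}$ with $F_n\to F$ in $Y^{2,r}$ and $\norm{F_n}_{2,r}\le\norm F_{2,r}$. Let $\cC_nv(x)=(\cC[v(n\,\cdot)])(x/n)$, and let $J_nv$ be the mollification of $\cC_nv$ on $\T\times\R^3$ at scale $1/n$. For $v\in X_0^{2,4/3}$, the field $J_nv$ is solenoidal, smooth and compactly supported. Also $\norm{J_nv}_{a,4}\le C\norm v_{a,4}$, uniformly in $n$. For $\theta\in[0,1]$ consider
\begin{equation}\label{approx}
v=\theta S(F_n-J_nv\cdot\nabla v-W\cdot\nabla v-v\cdot\nabla W).
\end{equation}
By local compactness, the right-hand side is a compact continuous map on $X_0^{2,4/3}$.

For a solution, put $D_v=\norm{\nabla v}_{2,2}$ and $N_v=\norm v_{2,4}$. Since $r'\in[4,6]$, we have $\norm v_{2,r'}\le C(N_v+D_v)$. Hence \eqref{energy}, \eqref{hopf} and Lemma \ref{lem:green}(iii) give
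\[
D_v^2\le C(N_v+D_v).
\]
On the other hand, \eqref{key} gives
\[
N_v\le C_1\kappa^{-1/2}(\nu+D_v+N_vD_v)+C_1\kappa^{1/4}D_v .
\]
The choice $\kappa=1+\nu+4C_1^2D_v^2$ absorbs the product $N_vD_v$ and leaves
\[
N_v\le C\big(\nu^{1/2}+\nu^{1/4}D_v+D_v^{3/2}\big).
\]
Combining the two estimates, we obtain
\begin{equation}\label{bound}
\norm{\nabla v}_{2,2}\le C\nu^{1/4},\qquad\norm v_{2,4}\le C\nu^{1/2},
\end{equation}
with $C$ independent of $n$, $\theta$ and $\nu\ge\nu_*$. For fixed $n$ and $\nu$ this bounds $J_nv$ in $L^\infty$, and hence $v$ in $X^{2,4/3}$. By the Leray--Schauder theorem, \eqref{approx} has a solution $v_n$ for $\theta=1$.

\emph{Step 2: bounds uniform in time.} From now on $\nu$ is fixed, and we write $v=v_n$. By \eqref{bound} there is a time $t_0$ with $\norm{v(t_0)}_4+\norm{\nabla v(t_0)}_2\le C$. The field $v(t_0)$ need not lie in $L^2$, so we compare $v$ with a copy of $v(t_0)$ that is frozen in the inertial frame. On $I=[t_0,t_0+T]$ define $z_0$ by $z_0^\sharp(t)=v^\sharp(t_0)$, and let $z=z_0-\cC z_0$. Then $z$ is solenoidal and vanishes on $B_R$, and $\Dt z=-[\Dt,\cC]z_0$. Therefore
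\[
\norm{z(t)}_4+\norm{\nabla z(t)}_2+\norm{\Dt z(t)}_{4/3}\le C\qquad(t\in I).
\]
Let $w=v-z$. Then $w(t_0)=\cC v(t_0)$ is bounded in $L^2$. Moreover, $w^\sharp\in L^2(I;L^4)$ and $\partial_tw^\sharp\in L^2(I;L^{4/3})$, so we may integrate $\partial_t|w^\sharp|^2$ over $(t_0,t)\times\R^3$. By Lemma \ref{lem:green}(ii) and (iii),
\begin{multline*}
\tfrac12\norm{w(t)}_2^2=\tfrac12\norm{w(t_0)}_2^2+\int_{t_0}^t\!\int_\Omega\big[(J_nv\cdot\nabla v)\cdot z-\nu\nabla v:\nabla w\\
+(F_n-W\cdot\nabla v-v\cdot\nabla W-\Dt z)\cdot w\big].
\end{multline*}
By \eqref{bound}, every term is bounded independently of $n$ and $t$. Since $v=w+z$, it follows from \eqref{high} that $(v_n)$ is bounded in the norms of \eqref{eclass}, and hence in $Y^{8/3,4}$.

\emph{Step 3: the limit.} The fields $J_nv_n\cdot\nabla v_n$ are now bounded in $Y^{8/7,4/3}$. So $v_n-SF_n$ is bounded in $X^{8/7,4/3}$, while $SF_n\to SF$ in $X^{2,r}$. A subsequence of $(v_n)$ therefore converges locally in $L^1$, and hence locally in $L^2$, to a field $v$ satisfying \eqref{eclass}. Then $J_nv_n\to v$ locally in $L^2$, and $\nabla v_n\rightharpoonup\nabla v$ in $Y^{2,2}$. Thus $J_nv_n\cdot\nabla v_n\rightharpoonup v\cdot\nabla v$ in $Y^{8/7,4/3}$, and
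\[
v=SG-S(v\cdot\nabla v),\qquad G=F-W\cdot\nabla v-v\cdot\nabla W\in Y^{s,q}.
\]
Lemma \ref{lem:boot} completes the proof.
\end{proof}

The obstruction for zero drift is one of scaling. A related ill-posedness result for steady flow is due to Galdi \cite{G09}.

\begin{proof}[Proof of Theorem \ref{thm:large}(b)]
Let $y_0$ and $e$ be as in \eqref{screw}, and let $\Psi(y)=\psi(|y|)\,e\wedge y$ with $0\ne\psi\in C_0^\infty(1,2)$. Define $\varphi_n$ by $\varphi_n^\sharp(t,y)=\Psi(2^{-n}(y-y_0))$. Since $\lambda=0$, these fields satisfy \eqref{equiv}. They are solenoidal with $\Dt\varphi_n=0$. Their supports are disjoint, and lie in $\T\times\Omega$ for large $n$. The force
\[
f=\sum_{n\ge n_0}n^{-2}2^{-3n/q}\varphi_n
\]
tends to $0$ in $C(\T;L^q\cap L^\infty)$ as $n_0\to\infty$. Suppose that $u\in Y^{2,q_0}$ is a solution. Testing with $\varphi_n$ gives, with some $c>0$,
\begin{align*}
c\,n^{-2}2^{n(3-3/q)}=\ip{f,\varphi_n}&=-\nu\ip{u,\Delta\varphi_n}-\ip{u\otimes u,\nabla\varphi_n}\\
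&\le C\,2^{n(5/2-3/q)}+C\,2^{n(5-6/q)} .
\end{align*}
As $q<\frac32$, this fails for large $n$.
\end{proof}

\subsection{Non-resonant steady flows}

\begin{prop}\label{prop:steady}
Let $V=V_0$, $f=f_0$ and $T$ be as in Theorem \ref{thm:reg}. There is a set $\cE$, finite or a sequence tending to $0$, such that for $\nu\notin\cE$ problem \eqref{NS} has a steady solution $u_0$ of class $(2,\frac43)$ for which
\[
\cA h=h+u_0\cdot\nabla Sh+(Sh)\cdot\nabla u_0
\]
is invertible on $Y^{s,q}$ for all $s\in(1,\infty)$ and $q\in(1,2)$.
\end{prop}

\begin{proof}
Since $V_0$ is constant, $S$ commutes with translations in time. In particular it preserves time-independent fields. It depends analytically on $\nu$, because it is obtained by inverting an affine family of isomorphisms. For $g\in L^{4/3}(\Omega)$ let $u=\cW+Sg$ and
\[
\cF(\nu,g)=g+u\cdot\nabla u-f_0,\qquad\cA(\nu,g)h=h+u\cdot\nabla Sh+(Sh)\cdot\nabla u .
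\]
The zeros of $\cF$ correspond one-to-one to the steady solutions of class $(2,\frac43)$. By H\"older's inequality,
\[
\norm{u\cdot\nabla w+w\cdot\nabla u}_{s,q}\le\norm u_4\norm{\nabla w}_{s,q_1}+\norm{\nabla u}_2\norm w_{s,q_0}.
\]
Approximating $u$ in $L^4$ and $\nabla u$ in $L^2$ by bounded functions of compact support, we see that $\cA-I$ is compact on every $Y^{s,q}$. Moreover, $\partial_g\cF$ is the restriction of $\cA$ to time-independent fields. In view of Lemma \ref{lem:fred}, it suffices to verify (i) and (ii) of Lemma \ref{lem:parity} with $B_0=L^{4/3}(\Omega)$ and $B=Y^{2,4/3}$.

The proof of Theorem \ref{thm:large}(a), with $q=r=\frac43$ and $F_n=F$, can be carried out among time-independent fields. So $\cF(\nu,\cdot)$ has a zero for every $\nu$. The derivation of \eqref{bound} also applies with the identity in place of $J_n$. Hence all zeros with $\nu\ge\nu_*$ satisfy
\begin{equation}\label{sbound}
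\norm{\nabla u}_2\le C\nu^{1/4},\qquad\norm u_4\le C\nu^{1/2}.
\end{equation}

To prove (i), let $(\nu_n,g_n)$ be zeros with $\nu_n\to\nu>0$. By \eqref{sbound}, $g_n=f_0-u_n\cdot\nabla u_n$ is bounded, and we may assume $g_n\rightharpoonup g$. Then $u_n\to u$ weakly in $L^4$ and locally strongly, and $\nabla u_n\rightharpoonup\nabla u$ in $L^2$. So $(\nu,g)$ is a zero. By \eqref{energy}, the field $v=u-W$ satisfies
\[
\nu\norm{\nabla v}_2^2=\int_\Omega(F-v\cdot\nabla W)\cdot v .
\]
The corresponding identity holds for $u_n-W$, and the right-hand sides converge. Hence $\nabla u_n\to\nabla u$ strongly in $L^2$, and
\[
g-g_n=u_n\cdot\nabla(u_n-u)+(u_n-u)\cdot\nabla u\to0\quad\text{in }L^{4/3}.
\]

To prove (ii), let $u$ and $\tilde u$ be steady solutions for the same $\nu\ge1$. Suppose that $w\in X_0^{2,4/3}$ satisfies $w=-S(u\cdot\nabla w+w\cdot\nabla\tilde u)$. Estimate \eqref{key} with $\kappa=\nu$ and \eqref{sbound} give
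\[
\norm w_{2,4}\le C\nu^{-1/4}\norm w_{2,4}+C\nu^{1/4}\norm{\nabla w}_{2,2}.
\]
For large $\nu$ the first term can be absorbed. Then \eqref{energy} yields
\[
\nu\norm{\nabla w}_{2,2}^2\le\norm{\nabla\tilde u}_2\norm w_{2,4}^2\le C\nu^{3/4}\norm{\nabla w}_{2,2}^2 ,
\]
so $w=0$ if $\nu$ is large. The choice $w=u-\tilde u$ shows that the zero is unique. The choice $\tilde u=u$ and $w=Sh$ with $\cA h=0$ shows that $\cA$ is injective. So the zero is good.
\end{proof}

\subsection{Regular solutions}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $\nu\notin\cE$ and $u_0$ be as in Proposition \ref{prop:steady}. The time-independent field $u_0-W$ satisfies \eqref{eclass} and \eqref{fix}. Since $f_0\in L^q$, Lemma \ref{lem:boot} shows that $g_0=f_0-u_0\cdot\nabla u_0$ lies in $L^q(\Omega)$.

(a) Increasing $m$, we may assume $V_0\in\cM$. By Theorems \ref{thm:lin} and \ref{thm:emb}, the solutions of class $(s,q)$ are the fields $u=\cW+Sg$, $g\in Y^{s,q}$, with
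\begin{equation}\label{ift}
g+u\cdot\nabla u-f=0 .
\end{equation}
By Lemma \ref{lem:cont} and \eqref{emb}, the left-hand side is continuous in $(V,f,g)$. Its derivative with respect to $g$ is
\[
h\mapsto h+u\cdot\nabla Sh+(Sh)\cdot\nabla u .
\]
This operator is continuous in norm with respect to $(V,g)$. Indeed, $u$ is continuous in $Z^{s,q}$. For fixed $u$, we approximate $u$ in $Y^{3s,3q}$ and $\nabla u$ in $Y^{3s/2,3q/2}$ by bounded functions of compact support, and use the last two assertions of Lemma \ref{lem:cont}.

At $(V_0,f_0,g_0)$ the derivative is the invertible operator $\cA$. We apply the implicit function theorem with parameter in the metric space $\cM\times Y^{s,q}$. It gives a ball about $g_0$ in which \eqref{ift} has exactly one solution $g$ for all $(V,f)$ near $(V_0,f_0)$, and this solution depends continuously on $(V,f)$. If $\delta$ and $\varepsilon$ are small, then every solution $u$ with $\norm{u-u_0}_{Z^{s,q}}\le\delta$ has $g=f-u\cdot\nabla u$ in that ball. This proves uniqueness. After decreasing $\varepsilon$, the solution just constructed satisfies $\norm{u-u_0}_{Z^{s,q}}\le\delta$.

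(b) Here $S$ and $\cL$ refer to the fixed motion $V_0$. We use the following linear result, proved in \cite[Theorem 2.2]{EK} for $\omega T=2\pi$ and in \cite[Theorem 3.2]{E22} for rational $\omega T/2\pi$. For all $\alpha_0,\omega>0$, $q\in(1,2)$ and $g\in\AR(\T;L^q)$, problem \eqref{lin} has a solution in the class \eqref{Aclass}, with all these norms bounded by $C\norm g_{\AR(\T;L^q)}$. The result is stated for $\nu=1$, and the rescaling to this case preserves $\omega T$. By uniqueness, the solution is $Sg$.

Define
\[
\norm u_*=\norm u_{\AR(\T;L^{3q})}+\norm{\nabla u}_{\AR(\T;L^{3q/2})}+\norm{\partial_1u}_{\AR(\T;L^q)}.
\]
Applying Theorem \ref{thm:emb} to each Fourier mode, we obtain $\norm{Sg}_*\le C\norm g_{\AR(\T;L^q)}$. Multiplication of Fourier series gives $\norm{u\cdot\nabla w}_{\AR(\T;L^q)}\le\norm u_*\norm w_*$.

Let $W$ be a lifting of $\alpha e_1+\omega e_1\wedge x$, and let $\cW_\alpha=W-S(\partial_tW+\cL W)$. This field belongs to the class \eqref{Aclass}. By the last paragraph of the proof of Lemma \ref{lem:cont}, it depends continuously on $\alpha$ in the norm $\norm{\cdot}_*$, when the set $\{\norm{\dot\alpha}_{\AR(\T;\R)}\le m\}$ carries the metric of $\AR(\T;\R)$. The field $u=\cW_\alpha+Sg$ solves \eqref{NS} if
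\[
g+u\cdot\nabla u-(\alpha-\alpha_0)\partial_1u-f=0\qquad\text{in }\AR(\T;L^q).
\]
The left-hand side and its derivative with respect to $g$ are continuous in $(\alpha,f,g)$. At $(\alpha_0,f_0,g_0)$ the equation holds, and the derivative is again $\cA$. The inverse of $\cA$ on $Y^{2,q}$ commutes with translations in time. It therefore acts on each Fourier mode separately, with a uniform bound, and so it is bounded on $\AR(\T;L^q)$. The implicit function theorem yields $g$, and hence a solution satisfying \eqref{Aclass}.
\end{proof}

\end{document}
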